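\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}
\title{\textbf{A short proof of global well-posedness for the one-dimensional compressible Navier-Stokes-Vlasov system}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The compressible Navier-Stokes equations, coupled to a Vlasov equation by the drag force $\rho(u-v)$, are considered on the circle and on the real line. We give a short proof of the theorems of Li and Shou: large data without vacuum generate a unique global weak solution, which is strong for regular data and relaxes exponentially on the circle. In the mass coordinate, the time integral of the drag is controlled by the energy. One comparison of two fluid trajectories then bounds the density from above and below for all time, and one contraction estimate gives both existence and uniqueness. The two domains are treated together. As a by-product, the bounds for the density and the velocity support on the line become uniform in time.
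\end{abstract}

\noindent\textbf{Key words:} Fluid-particle model; mass coordinate; global well-posedness; uniform density bounds; large time behavior

\section{Introduction}

Sprays, aerosols and suspensions are often described by a kinetic equation for the particles, coupled by friction to the equations of the surrounding fluid \cite{Williams}. We study the initial value problem (IVP)
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+(\rho u^2)_x+P(\rho)_x=(\mu(\rho)u_x)_x-\int_\R\rho(u-v)f\,dv,\\
&f_t+vf_x+(\rho(u-v)f)_v=0,\qquad (x,v)\in\Omega\times\R,\quad t>0,\\
&(\rho,u,f)|_{t=0}=(\rho_0,u_0,f_0).
\end{aligned}
\right.
\end{equation}
Here $\rho$ and $u$ are the density and velocity of the fluid, $f$ is the distribution function of the particles, $\Omega$ is $\T=\R/\mathbb{Z}$ or $\R$, and
\[
P(\rho)=\rho^\gamma,\qquad \mu(\rho)=1+\rho^\beta,\qquad \gamma>1,\quad\beta\ge0.
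\]
As in \cite{LS}, the physical constants are set to one. A drag coefficient $\kappa>0$ is removed by multiplying $\rho$ and $f$ by $\kappa$, and other positive coefficients in $P$ and $\mu$ only change the constants below.

For incompressible fluids, global weak solutions were constructed in \cite{BDGM}, and their large time behavior was studied in \cite{HMM}. For compressible fluids, conditional decay results appear in \cite{BCHK,Choi}; see \cite{BEH} for a recent multiphasic approach. The IVP \eqref{sys} with large data was solved by Li and Shou \cite{LS}, who extended their method to the Fokker-Planck case in \cite{LS2}. Jiang \cite{Jiang} obtained classical solutions of a one-dimensional problem with reflecting walls. On an interval with such walls and for constant viscosity, Teng \cite{Teng} recently constructed finite-energy solutions with vacuum and identified the limiting particle density, using a quantity conserved along particle paths.

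The aim of this paper is a simpler proof of all three theorems of \cite{LS}.

\medskip
\noindent\textbf{Notations.} We put $\bar\rho=\int_\T\rho_0\,dx$ if $\Omega=\T$. If $\Omega=\R$, then $\bar\rho>0$ is the density at infinity. The constants $C,c>0$ depend only on $\gamma$, $\beta$ and the data, unless stated otherwise. The constant $C_T$ may also depend on $T$, and stays bounded when $T$ does. We write $\|\cdot\|_q$ for the $L^q$ norm and $L^q_TH^k$ for $L^q(0,T;H^k)$. The space $C^k$ consists of the functions whose derivatives up to order $k$ are bounded and uniformly continuous (see Remark \ref{rem}). On a circle or on the line we use
\begin{gather*}
\cX_T=L^2(0,T;H^2)\cap H^1(0,T;L^2)\subset C([0,T];H^1),\\
\|w\|_{\cX_T}=\|w\|_{L^\infty_TH^1}+\|w_{xx}\|_{L^2_TL^2}+\|w_t\|_{L^2_TL^2},\qquad
\|w\|_{\cY_T}=\|w\|_{L^\infty_TL^2}+\|w_x\|_{L^2_TL^2}.
\end{gather*}

\begin{defn}\label{def}
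A weak solution on $[0,T]$ is a distributional solution of \eqref{sys} such that
\[
\inf\rho>0,\quad \rho-\bar\rho\in C([0,T];H^1),\quad u\in\cX_T,\quad 0\le f\in C([0,T];L^1)\cap L^\infty_TL^\infty,
\]
and $f$ vanishes for large $|v|$. It is global if this holds for every $T>0$.
\end{defn}

This class contains the uniqueness class of \cite{LS}. We begin with the periodic problem, for which the $L^1$ and $H^1$ conditions on $f_0$ below follow from the other conditions.

\begin{theorem}\label{thm1}
Let $\Omega=\T$, and suppose that
\begin{equation}\label{data}
\left\{
\begin{aligned}
&\inf\rho_0>0,\quad \rho_0-\bar\rho\in H^1\cap W^{1,\infty}(\Omega),\quad u_0\in H^1(\Omega),\\
&0\le f_0\in L^1\cap L^\infty(\Omega\times\R),\quad f_0=0\ \text{ for }|v|>R_0.
\end{aligned}
\right.
\end{equation}
Then the IVP \eqref{sys} has exactly one global weak solution. It satisfies $\rho\in L^\infty(0,T;W^{1,\infty})$ for every $T$, and there are constants $\rho_\pm,C_0,R_1>0$ such that, for all $t\ge0$,
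\begin{equation}\label{bounds}
\left\{
\begin{aligned}
&\rho_-\le\rho\le\rho_+,\qquad \|\rho(t)-\bar\rho\|_{H^1}\le C_0,\\
&0\le f(t)\le e^{\rho_+t}\|f_0\|_\infty,\qquad f(t)=0\ \text{ for }|v|>R_1.
\end{aligned}
\right.
\end{equation}
If moreover
\begin{equation}\label{data2}
\rho_0-\bar\rho\in H^2(\Omega),\qquad u_0\in H^2(\Omega),\qquad f_0\in H^1\cap C^1(\Omega\times\R),
\end{equation}
then the solution is strong: for every $T>0$,
\begin{equation}\label{strong}
\left\{
\begin{aligned}
&\rho-\bar\rho\in C([0,T];H^2),\quad \rho_t\in C([0,T];H^1),\\
&u\in C([0,T];H^2),\quad t^{1/2}u\in L^\infty(0,T;H^3),\quad t^{1/2}u_t\in L^\infty(0,T;H^1),\\
&f\in C([0,T];H^1\cap C^1),\quad f_t\in C([0,T];L^2\cap C^0).
\end{aligned}
\right.
\end{equation}
\end{theorem}

The second result describes the large time behavior. Let $n=\int_\R f\,dv$ and $\bar n=\|f_0\|_1$. For two measures of equal mass, ${\rm W}_1$ denotes the supremum of the difference of their integrals over all $1$-Lipschitz functions.

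\begin{theorem}\label{thm2}
Let $\Omega=\T$, assume \eqref{data}, and put $u_s=(\bar\rho+\bar n)^{-1}\big(\int\rho_0u_0\,dx+\iint vf_0\,dv\,dx\big)$. There are $C_1,\lambda>0$ such that, for all $t\ge0$,
\[
\|\rho(t)-\bar\rho\|_\infty+\|u(t)-u_s\|_2+\|\sqrt{f(t)}\,(v-u_s)\|_2+{\rm W}_1\big(f(t),n(t)\delta(v-u_s)\big)\le C_1e^{-\lambda t},
\]
and $f(t)=0$ for $|v-u_s|>C_1e^{-\lambda t}$.
\end{theorem}

On the line we obtain more than \cite{LS}, where the bounds for $\rho$ and for the velocity support depend on $T$.

\begin{theorem}\label{thm3}
Let $\Omega=\R$, and assume \eqref{data}. Then all conclusions of Theorem \ref{thm1} hold, with $\rho_\pm$, $C_0$ and $R_1$ independent of time.
\end{theorem}

Let us describe the proof. In \cite{LS}, the periodic density bounds take four steps: an upper bound of Zlotnik type, a time-dependent lower bound, convergence of $\rho$ to its mean, and a uniform lower bound for large times. The line needs another argument. Weak solutions are obtained as limits of strong ones, and uniqueness is proved separately with maximal functions.

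We work instead in the mass coordinate $y$ of the fluid. If a particle has velocity $V$ and mass coordinate $Y$, then $V+Y$ is constant in time. This fact, and the resulting first-order equation for the particle path, are in \cite[Lemma 2.1]{Teng}. We draw two consequences from it.

First, the mass of fluid that a particle crosses equals its loss of velocity. Hence the time integral $K$ of the drag along fluid trajectories is bounded by the energy, uniformly in time. The momentum equation becomes
\[
(u-K+\theta(\rho)_y)_t+P(\rho)_y=0,
\]
where $\theta$ and $P$ are both increasing. Integrating between two fluid trajectories now bounds the oscillation of $\theta(\rho)$. This gives both density bounds at once, for all times and on both domains. The comparison of two trajectories is a device of Hoff \cite{Hoff87,Hoff98} for the uncoupled equations. The quantity $u+\theta(\rho)_y$ goes back to Kanel' \cite{Kanel} and Bresch-Desjardins \cite{BD}. The function $u-K$ is a variant of the effective velocity of \cite{LS}, normalized so that no source term remains on the circle.

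Second, the first-order equation has a $C^1$ flow even when $\rho$ is merely continuous. We can therefore run a contraction directly in the class of weak solutions, and no approximation or passage to the limit is needed. As in \cite{Loeper,HMMM,LS}, we compare characteristics that start from the same point, but here Fubini's theorem replaces the maximal function. Theorem \ref{thm2} follows from the Lyapunov method of \cite{Choi,LS}, which is shorter in the mass coordinate.

Section 2 contains the a-priori estimates, the global existence and the regularity. Section 3 proves the contraction estimate and uniqueness. Local existence is deduced in Appendix A, and Theorem \ref{thm2} is proved in Appendix B.

\section{The a-priori estimates and global existence}

The two domains are treated together. Functions on a circle are identified with periodic functions on $\R$.

\subsection{Linear equations and the mass coordinate}

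If $q'=-a(t)(q-g(t))$ with $0<a_-\le a\le a_+$, then Duhamel's formula gives
\begin{equation}\label{relax}
|q(t)|\le e^{-a_-t}|q(0)|+a_+\int_0^te^{-a_-(t-s)}|g(s)|\,ds.
\end{equation}
The only parabolic theory we need is the following standard lemma.

\begin{lemma}\label{linear}
Let $A\ge1$, $T\le A$, $A^{-1}\le b\le A$ and $\|b_x\|_{L^\infty_TL^2}\le A$. On a circle or on the line, consider
\[
w_t-(bw_x)_x=h,\qquad w(0)=w_0.
\]
\begin{itemize}
\item[\rm(i)] If $w_0\in L^2$ and $h\in L^2_TH^{-1}$, there is a unique solution in $L^2_TH^1\cap H^1(0,T;H^{-1})$, and $\|w\|_{\cY_T}\le C(A)(\|w_0\|_2+\|h\|_{L^2_TH^{-1}})$.
\item[\rm(ii)] If $w_0\in H^1$ and $h\in L^2_TL^2$, then $w\in\cX_T$ and $\|w\|_{\cX_T}\le C(A)(\|w_0\|_{H^1}+\|h\|_{L^2_TL^2})$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is the theorem of J.-L. Lions \cite[Theorem 10.9]{Brezis}, with the estimate obtained by testing with $w$. If $w\in\cX_T$, testing with $-w_{xx}$ gives
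\[
\tfrac12\tfrac{d}{dt}\|w_x\|_2^2+A^{-1}\|w_{xx}\|_2^2\le(A\|w_x\|_\infty+\|h\|_2)\|w_{xx}\|_2.
\]
Since $\|w_x\|_\infty\le\varepsilon\|w_{xx}\|_2+C_\varepsilon\|w_x\|_2$, Gronwall's inequality, (i) and the equation yield the estimate in (ii). It holds uniformly for the coefficients $1-s+sb$, $0\le s\le1$. For $s=0$ we have the heat equation, which is solvable in $\cX_T$. The method of continuity \cite[Theorem 5.2]{GT} then gives a solution in $\cX_T$ for $s=1$.
\end{proof}

Let $(\rho,u)$ have the regularity of Definition \ref{def} and solve the continuity equation with $\rho(0)=\rho_0$. The $C^1$ function
\[
M(x,t)=\int_0^x\rho(x',t)\,dx'-\int_0^t(\rho u)(0,s)\,ds\qquad\text{satisfies}\qquad M_x=\rho,\quad M_t=-\rho u.
\]
The mass coordinate $y=M(x,t)$ ranges over $\Lambda=\R/\bar\rho\mathbb{Z}$ if $\Omega=\T$, and over $\Lambda=\R$ if $\Omega=\R$. The inverse $x=\chi(y,t)$ satisfies $\chi_y=\tau:=1/\rho$ and $\chi_t=u$. We put $\bar\tau=1/\bar\rho$.

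A function is denoted by the same letter in both coordinates. In equations written in $y$, the derivative $\partial_t$ is taken at fixed $y$ and equals the Eulerian $\partial_t+u\partial_x$, while $\partial_y=\tau\partial_x$. Composition with $M(\cdot,t)$ or $\chi(\cdot,t)$ is bounded on $L^2$ uniformly in $t\in[0,T]$, and it is strongly continuous in $t$, as one checks on $C_c$. Multiplication by $\rho$ or $\tau$ preserves $H^1$. By the chain rule, the spaces $C([0,T];L^2)$, $C([0,T];H^1)$ and $\cX_T$ are therefore the same in both coordinates. The two fluid equations are equivalent to
\begin{equation}\label{lag}
\tau_t=u_y,\qquad u_t+P_y=(\nu u_y)_y+F,\qquad\text{where}\quad\nu=\rho\mu(\rho),\quad F=\int_\R(v-u)f\,dv.
\end{equation}

The next lemma solves the Vlasov equation. It does not use the momentum equation. For $z=(x,v)$, set $p=v+M(x,0)$ and define $X,Y,V$, as functions of $(z,t)$, by
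\begin{equation}\label{first}
X'=p-M(X,t),\quad X(0)=x,\qquad Y=M(X,t),\qquad V=p-Y.
\end{equation}
On the circle, adding $1$ to $x$ adds $1$ to $X$ and $\bar\rho$ to $Y$, and leaves $V$ unchanged.

\begin{lemma}\label{vlasov}
With $\rho$ and $u$ evaluated at the particle,
\begin{equation}\label{char}
X'=V,\qquad V'=-Y'=\rho(u-V).
\end{equation}
The map $Z_t:z\mapsto(X,V)$ is a diffeomorphism of $\Omega\times\R$, of class $C^1$ in $(z,t)$. Its Jacobian is $e^{-\sigma}$, where $\sigma(z,t)=\int_0^t\rho(X(s),s)\,ds$. The Vlasov equation with datum $f_0\in L^1$ has a unique solution in $C([0,T];L^1)$, namely the image of the measure $dm=f_0(z)\,dz$ under $Z_t$:
\begin{equation}\label{f}
f(t)=(e^\sigma f_0)\circ Z_t^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $X'=V$ and $Y'=M_xX'+M_t=\rho(V-u)$, which is \eqref{char}. Since $M$ is $C^1$ and globally Lipschitz in $x$, the solution $X$ of \eqref{first} is $C^1$ in $(x,p,t)$. In these variables,
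\begin{equation}\label{dX}
\partial_xX=e^{-\sigma(t)},\qquad \partial_pX=\int_0^te^{\sigma(s)-\sigma(t)}\,ds.
\end{equation}
Thus $Z_t$ is the composition of three diffeomorphisms, $(x,v)\mapsto(x,p)\mapsto(X,p)\mapsto(X,V)$, with Jacobians $1$, $e^{-\sigma}$ and $1$.

By \eqref{char}, the image measure \eqref{f} solves the Vlasov equation. It is continuous in $L^1$ when $f_0\in C_c$, and hence in general, because $f_0\mapsto f(t)$ is an $L^1$ isometry. Conversely, for $\varphi\in C^1_c$ the function $\Phi=\varphi\circ Z_t^{-1}$ is a compactly supported $C^1$ solution of $\Phi_t+v\Phi_x+\rho(u-v)\Phi_v=0$. Testing any solution $f$ with $\Phi$ gives $\int f(t)\,\varphi\circ Z_t^{-1}=\int f_0\varphi$, which determines $f$.
\end{proof}

Let $N=\tau n$ be the particle density per unit fluid mass. Since $dy=\rho\,dx$, Lemma \ref{vlasov} gives, for functions $\varphi$ on $\Lambda$,
\begin{equation}\label{dual}
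\int_\Lambda\varphi N\,dy=\int\varphi(Y)\,dm,\qquad
\int_\Lambda\varphi F\,dy=\int\rho(V-u)\varphi(Y)\,dm=\int Y'\varphi(Y)\,dm.
\end{equation}
Bounds on $V$ always refer to $z$ with $f_0(z)\ne0$. By \eqref{relax} and \eqref{char}, $V$ is bounded on $[0,T]$. If $|V|\le R$, then
\begin{equation}\label{NF}
\|N\|_1=\bar n,\qquad N\le2R\tau\|f\|_\infty,\qquad |F|\le(R+|u|)\rho N.
\end{equation}
In particular $N$ is bounded and continuous in time with values in $L^1$, so $N\in C([0,T];L^2)$.

\subsection{Estimates uniform in time}

Throughout this subsection, $(\rho,u,f)$ is a weak solution on $[0,T]$ with data \eqref{data}. Define
\[
E=\int_\Lambda\Big(\frac{u^2}2+\Pi(\tau)\Big)dy+\frac12\int V^2\,dm,\qquad
D=\int_\Lambda\nu u_y^2\,dy+\int\rho(u-V)^2\,dm,
\]
where $\Pi(\tau)=\int_{\bar\tau}^\tau(\bar\tau^{-\gamma}-s^{-\gamma})\,ds\ge0$. The function $\Pi$ tends to $\infty$ as $\tau\to0$ and as $\tau\to\infty$. It is comparable to $(\tau-\bar\tau)^2$ on compact subsets of $(0,\infty)$.

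\begin{lemma}\label{energy}
We have $E'+D=0$. The function $K(y,t)=\int_0^tF(y,s)\,ds$ belongs to $C([0,T];H^1)$ and satisfies
\[
\|K(t)\|_1+\|K(t)\|_\infty\le C.
\]
\end{lemma}

\begin{proof}
Multiply the two equations in \eqref{lag} by $\Pi'(\tau)=P(\bar\rho)-P$ and by $u$, and integrate. The pressure terms cancel. By \eqref{char} and \eqref{dual},
\[
\int_\Lambda uF\,dy+\int VV'\,dm=-\int\rho(u-V)^2\,dm.
\]
This proves $E'+D=0$.

Next, integrate the second identity in \eqref{dual} in time. For $\varphi\in C^1_c(\Lambda)$,
\[
\int_\Lambda\varphi K(t)\,dy=\int\Big(\int_{Y(0)}^{Y(t)}\varphi(y)\,dy\Big)dm.
\]
Since $Y(t)-Y(0)=V(0)-V(t)$, it follows that
\[
\|K(t)\|_1\le\int|V(t)-V(0)|\,dm\le2\sqrt{2\bar nE(0)}.
\]
Replacing $\varphi$ by $\varphi_y$ gives $K_y=N(0)-N(t)$. Hence $K\in C([0,T];H^1)$ and $\|K_y\|_1\le2\bar n$. The embedding $W^{1,1}\subset L^\infty$ completes the proof.
\end{proof}

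Now put
\[
g=u-K,\qquad \theta=\theta(\rho)=\int_1^\rho\frac{\mu(s)}s\,ds.
\]
Lemma \ref{energy} gives $\|g(t)\|_2\le C$. Since $\mu\ge1$, the function $\theta$ is an increasing bijection from $(0,\infty)$ onto $\R$. The first equation in \eqref{lag} gives $\theta_t=-\nu u_y$, so the second one becomes
\begin{equation}\label{key}
(g+\theta_y)_t+P_y=0.
\end{equation}

\begin{lemma}\label{density}
There are constants $\rho_\pm>0$, independent of $T$, such that $\rho_-\le\rho\le\rho_+$.
\end{lemma}

\begin{proof}
Fix $y_1,y_2\in\R$ with $|y_1-y_2|\le\bar\rho$, and set
\[
\Delta(t)=\theta(y_1,t)-\theta(y_2,t),\qquad J(t)=\int_{y_2}^{y_1}g(y,t)\,dy.
\]
Then $|J|\le\bar\rho^{1/2}\|g\|_2\le J_0$, where $J_0$ is independent of $y_1$, $y_2$ and $T$. Integrating \eqref{key} from $y_2$ to $y_1$ gives
\[
(\Delta+J)'=-\big(P(y_1,t)-P(y_2,t)\big).
\]
Both $P$ and $\theta$ increase with $\rho$, so the right side has the sign of $-\Delta$. Whenever $|\Delta+J|>J_0$, the numbers $\Delta$ and $\Delta+J$ have the same sign, and so $|\Delta+J|$ decreases. Therefore $|\Delta+J|\le|\Delta(0)|+J_0$ on $[0,T]$, and
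\begin{equation}\label{osc}
|\theta(y_1,t)-\theta(y_2,t)|\le2\|\theta(\rho_0)\|_\infty+2J_0.
\end{equation}

Given $(y_1,t)$, the energy bound provides $y_2\in[y_1,y_1+\bar\rho]$ with $\Pi(\tau(y_2,t))\le E(0)/\bar\rho$. Then $\tau(y_2,t)$ lies in a fixed compact subset of $(0,\infty)$, so $|\theta(y_2,t)|\le C$. By \eqref{osc}, $|\theta(y_1,t)|\le C$.
\end{proof}

\begin{lemma}\label{rest}
The bounds \eqref{bounds} hold with constants independent of $T$. Moreover,
\[
\|u\|_{\cX_T}+\|\rho_x\|_{L^\infty_TL^\infty}\le C_T.
\]
\end{lemma}

\begin{proof}
Put $U=g+\theta_y$. We have $P_y=a\theta_y$ with $a=\gamma\rho^\gamma/\mu$, and $c\le a\le C$ by Lemma \ref{density}. By \eqref{key} and \eqref{char}, $U$ and $V$ solve equations of the same type:
\begin{equation}\label{UV}
U_t=-a(U-g),\qquad V'=-\rho(V-u).
\end{equation}
Lemmas \ref{energy} and \ref{density} give
\[
\|g\|_2+\|g\|_\infty+\|u\|_\infty\le C(1+\|u_y\|_2)\le C(1+D^{1/2}),\qquad \int_0^TD\,dt\le E(0).
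\]
Hence \eqref{relax} and the Cauchy-Schwarz inequality yield
\[
\|U(t)\|_2+\|U(t)\|_\infty\le C,\qquad |V|\le R_1.
\]
Since $\theta_y=U-g$, we obtain $\|\rho_y\|_2\le C$ and $\|\rho_y\|_\infty\le C(1+\|u\|_\infty)$. The energy bounds $\|\rho-\bar\rho\|_2$, and \eqref{f} bounds $f$. This proves \eqref{bounds}.

By \eqref{NF}, $\|F-P_y\|_2\le C_T$. Lemma \ref{linear}(ii), applied to \eqref{lag}, gives $\|u\|_{\cX_T}\le C_T$. This also bounds $\|u\|_\infty$, and hence $\|\rho_x\|_\infty$.
\end{proof}

\subsection{Regularity and global existence}

\begin{lemma}\label{regular}
Under \eqref{data} and \eqref{data2}, every weak solution on $[0,T]$ satisfies \eqref{strong}.
\end{lemma}

\begin{proof}
\emph{Step 1: The density.} We have $U(0)\in H^1$, and both $g$ and $a-a(\bar\rho)$ belong to $C([0,T];H^1)$. Since $H^1$ is an algebra, the first equation in \eqref{UV} is a linear ODE in $H^1$, and Duhamel's formula gives $U\in C([0,T];H^1)$. Therefore $\rho_x=\rho^2\mu^{-1}(U-g)\in C([0,T];H^1)$.

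\emph{Step 2: The distribution function.} By Step 1, $\rho$ and $\rho_x$ are bounded and uniformly continuous on $\Omega\times[0,T]$. By \eqref{first} and \eqref{dX}, so are
\[
\nabla Z_t,\qquad(\nabla Z_t)^{-1},\qquad\sigma,\qquad\nabla\sigma=\int_0^t\rho_x(X,s)\nabla X\,ds,
\]
as functions of $(z,t)$ on sets where $v$ is bounded. Differentiating \eqref{f} gives
\[
\nabla f(t)=\big[e^\sigma(\nabla f_0+f_0\nabla\sigma)(\nabla Z_t)^{-1}\big]\circ Z_t^{-1}.
\]
Hence $f\in C([0,T];C^1)$. The formula also shows that, for fixed $(\rho,u)$ and a fixed bound on the velocity support, $f_0\mapsto f(t)$ is bounded on $H^1$ uniformly in $t$. Approximating $f_0$ in $H^1$ by $C^1_c$ functions gives $f\in C([0,T];H^1)$. The Vlasov equation then gives $f_t\in C([0,T];L^2\cap C^0)$. In particular, $n$ and $j=\int vf\,dv$ belong to $C([0,T];H^1)\cap C^1([0,T];L^2)$ in Eulerian coordinates.

\emph{Step 3: The velocity.} In Eulerian coordinates, with $b=\mu/\rho$,
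\begin{equation}\label{euler}
u_t-(bu_x)_x=G:=j-nu-uu_x+\rho^{-2}\mu\rho_xu_x-\gamma\rho^{\gamma-2}\rho_x.
\end{equation}
Both $G$ and $b_xu_x$ lie in $L^2_TH^1$. The function $w=u_x$ belongs to the class of Lemma \ref{linear}(i) and solves
\[
w_t-(bw_x)_x=(G+b_xu_x)_x\in L^2_TL^2,\qquad w(0)\in H^1.
\]
By Lemma \ref{linear}(ii), $u_x\in\cX_T$. Thus $u\in C([0,T];H^2)$, $u_t\in L^2_TH^1$, and $\rho_t=-(\rho u)_x\in C([0,T];H^1)$.

It follows that $G$ and $b_tu_x$ belong to $C([0,T];H^1)$, and that $G_t\in L^2_TL^2$. So $w=u_t\in L^2_TH^1$ solves
\[
w_t-(bw_x)_x=G_t+(b_tu_x)_x\in L^2_TL^2.
\]
For almost every $s$ we have $w(s)\in H^1$. Lemma \ref{linear} on $[s,T]$ then gives
\[
\|w(t)\|_{H^1}^2\le C_T(1+\|w(s)\|_{H^1}^2),\qquad s\le t\le T.
\]
Integrating over $s\in(0,t)$ yields $t\|u_t(t)\|_{H^1}^2\le C_T$. Finally, $bu_{xx}=u_t-b_xu_x-G$ gives $t^{1/2}u\in L^\infty_TH^3$.
\end{proof}

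\begin{remark}\label{rem}
Uniform continuity of $\nabla f_0$ is automatic on $\T\times\R$. On $\R\times\R$ it is used only for continuity in time in the supremum norm. If $\nabla f_0$ is merely continuous, Step 2 shows that $f$ is continuously differentiable in $(x,v,t)$, with bounded derivatives if $\nabla f_0$ is bounded. The Sobolev statements in \eqref{strong} are unchanged.
\end{remark}

\noindent\textbf{Proof of Theorems \ref{thm1} and \ref{thm3}.} Lemma \ref{local} below gives a local weak solution, which is unique by Proposition \ref{unique}. Its time of existence depends only on bounds for
\[
\|\rho_0-\bar\rho\|_{H^1},\quad\|1/\rho_0\|_\infty,\quad\|u_0\|_{H^1},\quad\|f_0\|_1,\quad\|f_0\|_\infty,\quad R_0.
\]
By Lemma \ref{rest} and conservation of particle mass, the corresponding quantities at time $t$ stay bounded on bounded time intervals. The solution is therefore global. Lemmas \ref{rest} and \ref{regular} give the remaining assertions. \qed

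\section{Uniqueness}

Neither this section nor Appendix A uses Sections 2.2 and 2.3, or the condition $\rho_0\in W^{1,\infty}$. Write the fluid data in the mass coordinate, with $\chi_0=M(\cdot,0)^{-1}$ and $\tau_0=1/\rho_0$. Choose $A\ge1$ such that
\begin{equation}\label{A}
A^{-1}\le\tau_0\le A,\qquad \|\tau_0-\bar\tau\|_{H^1},\ \|u_0\|_{H^1},\ \|f_0\|_1,\ \|f_0\|_\infty,\ R_0\le A.
\end{equation}
For $B\ge1$ and $T\le1$, let
\[
\cB=\{u\in\cX_T(\Lambda):\ u(0)=u_0,\ \|u\|_{\cX_T}\le B\}.
\]
In this section $C$ depends only on $A$ and $B$, besides $\gamma$, $\beta$ and $\bar\rho$.

For $u\in\cB$, put $\chi=\chi_0+\int_0^tu\,ds$ and $\tau=\chi_y$. Then $\|\tau-\tau_0\|_{H^1}\le2BT^{1/2}$. If $T$ is small in terms of $A$ and $B$, we thus have
\begin{equation}\label{tau}
(2A)^{-1}\le\tau\le2A,\qquad\|\tau-\bar\tau\|_{H^1}\le2A.
\end{equation}
Let $M(\cdot,t)=\chi(\cdot,t)^{-1}$ and $\rho=1/\tau$. Then $M_x=\rho$ and $M_t=-\rho u$, so $(\rho,u)$ solves the continuity equation. Lemma \ref{vlasov} now defines $X,Y,V,f,N$ and $F$. By \eqref{relax}, \eqref{f} and \eqref{NF},
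\[
|V|+\|N\|_2+\|F-P_y\|_2\le C.
\]
Define $Su$ to be the solution $w$ of
\[
w_t-(\nu w_y)_y=F-P_y,\qquad w(0)=u_0.
\]
The bounds on $\nu$ that follow from \eqref{tau} depend on $A$ but not on $B$. Hence Lemma \ref{linear}(ii) gives a constant $C_*=C_*(A)$ such that, after $T$ is decreased again,
\begin{equation}\label{ball}
\|Su\|_{\cX_T}\le C_*(A+CT^{1/2})\le C_*(A+1).
\end{equation}
By \eqref{lag} and Lemma \ref{vlasov}, the fixed points of $S$ correspond exactly to the weak solutions whose velocity lies in $\cB$.

\begin{lemma}\label{contract}
For $u_1,u_2\in\cB$ we have $\|Su_1-Su_2\|_{\cY_T}\le CT^{1/2}\|u_1-u_2\|_{\cY_T}$.
\end{lemma}

\begin{proof}
Write $\delta$ for the difference of corresponding quantities, and put $d=\|\delta u\|_{\cY_T}$. Since $\delta\chi=\int_0^t\delta u\,ds$, we have $\|\delta\chi\|_{H^1}\le CT^{1/2}d$. Therefore
\begin{equation}\label{dfluid}
\|\delta\chi\|_\infty+\|\delta\rho\|_2+\|\delta\nu\|_2+\|\delta P\|_2\le CT^{1/2}d.
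\end{equation}
At $x=\chi_2(y,t)$ we have $|\delta M|=|M_1(\chi_2,t)-M_1(\chi_1,t)|\le2A\|\delta\chi\|_\infty$. The two particles that start from $z$ have the same $p$. So \eqref{first} and Gronwall's inequality give $|\delta X|\le CT^{1/2}d$, and then
\[
|\delta V|=|\delta Y|\le\eta:=CT^{1/2}d.
\]

For $\psi_1,\psi_2\in H^1(\Lambda)$, Fubini's theorem and the first identity in \eqref{dual} give
\begin{align*}
\int|\psi_1(Y_1)-\psi_2(Y_2)|\,dm
&\le\int|\delta\psi(Y_1)|\,dm+\int_{-\eta}^\eta\int|\psi_2'(Y_1+s)|\,dm\,ds\\
&\le\|N_1\|_2\big(\|\delta\psi\|_2+2\eta\|\psi_2'\|_2\big).
\end{align*}
For $\varphi\in H^1(\Lambda)$, the second identity in \eqref{dual} reads
\[
\int_\Lambda\varphi F_i\,dy=\int\big[V_i\,(\rho_i\varphi)(Y_i)-(\rho_iu_i\varphi)(Y_i)\big]\,dm.
\]
Subtract, and use the preceding inequality with $\psi_i=\rho_i\varphi$ and with $\psi_i=\rho_iu_i\varphi$. Since $|V_i|\le C$ and $|\delta V|\le\eta$, we obtain
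\begin{equation}\label{dF}
\|\delta F\|_{H^{-1}}\le C(\eta+\|\delta\rho\|_2+\|\delta u\|_2)\le Cd.
\end{equation}

Finally, $w=Su_1-Su_2$ solves
\[
w_t-(\nu_1w_y)_y=\delta F+\big(\delta\nu\,(Su_2)_y-\delta P\big)_y,\qquad w(0)=0.
\]
By \eqref{ball}, $(Su_2)_y$ is bounded in $L^2_TL^\infty$. By \eqref{dfluid} and \eqref{dF}, the right side has norm at most $CT^{1/2}d$ in $L^2_TH^{-1}$. Lemma \ref{linear}(i) finishes the proof.
\end{proof}

\begin{prop}\label{unique}
Two weak solutions on $[0,T]$ with the same data coincide.
\end{prop}

\begin{proof}
By continuity there is a largest $t_0\le T$ such that they agree on $[0,t_0]$. Suppose $t_0<T$, and take $t_0$ as the initial time. Choose $A$ as in \eqref{A}, and choose $B$ larger than the $\cX$ norms of both velocities. On a short interval both velocities are fixed points of $S$, so they agree by Lemma \ref{contract}. They determine $\chi$, $\rho$ and $f$. This contradicts the choice of $t_0$.
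\end{proof}

\section{Appendix A: Local well-posedness}

\begin{lemma}\label{local}
If the data satisfy \eqref{A}, the IVP \eqref{sys} has a weak solution on $[0,T_*]$, where $T_*>0$ depends only on $A$, $\gamma$, $\beta$ and $\bar\rho$.
\end{lemma}

\begin{proof}
Take $B=C_*(A+1)$. By Lemma \ref{linear}(ii), $\cB$ contains the solution of the heat equation with datum $u_0$, so it is not empty. It is complete for the distance of $\cY_T$, because the $\cX_T$ norm is weakly lower semicontinuous. For small $T$, the map $S$ sends $\cB$ into itself by \eqref{ball}, and it is a contraction by Lemma \ref{contract}. Its fixed point gives the solution.
\end{proof}

\section{Appendix B: Exponential time-decay rate}

\noindent\textbf{Proof of Theorem \ref{thm2}.} The system is invariant under $(x,u,v)\mapsto(x-u_st,u-u_s,v-u_s)$, so we may assume $u_s=0$. By \eqref{lag}, \eqref{char} and \eqref{dual}, the total momentum $\int_\Lambda u\,dy+\int V\,dm$ is constant, and hence zero. Consequently, for every $y$,
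\[
(\bar\rho+\bar n)u(y)=\int_\Lambda\big(u(y)-u(y')\big)dy'+\int\big(u(y)-u(Y)\big)dm+\int\big(u(Y)-V\big)dm.
\]
Each term on the right is at most $CD^{1/2}$ in absolute value, by Lemma \ref{density}. Writing $V=(V-u)+u$ and using \eqref{dual}, we get
\begin{equation}\label{coerc}
\|u\|_\infty^2+\int V^2\,dm+\|F\|_1^2\le CD,\qquad E\le CD+C\|\tau-\bar\tau\|_2^2.
\end{equation}

Since $\int_\Lambda\tau\,dy=1$, the function $\tau-\bar\tau$ has a periodic primitive $\xi$ with mean zero. It satisfies $\|\xi\|_\infty\le C\|\tau-\bar\tau\|_2$ and $\xi_t=u-\bar u$, where $\bar u$ is the mean of $u$ over $\Lambda$. Also $(P-P(\bar\rho))(\tau-\bar\tau)\le-c(\tau-\bar\tau)^2$. By \eqref{lag}, \eqref{coerc} and Young's inequality,
\begin{align*}
\frac d{dt}\int_\Lambda u\xi\,dy&=\int_\Lambda\Big[u(u-\bar u)+\big(P-P(\bar\rho)-\nu u_y\big)(\tau-\bar\tau)+F\xi\Big]dy\\
&\le CD-c\|\tau-\bar\tau\|_2^2\le CD-cE.
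\end{align*}
Moreover $|\int_\Lambda u\xi\,dy|\le CE$. For small $\varepsilon>0$, the functional $\mathcal E=E+\varepsilon\int_\Lambda u\xi\,dy$ therefore satisfies
\[
\tfrac12E\le\mathcal E\le2E,\qquad\mathcal E'+\tfrac12D+2\alpha\mathcal E\le0
\]
for some $\alpha\in(0,\rho_-)$. Hence
\begin{equation}\label{exp}
e^{2\alpha t}E(t)+\int_0^te^{2\alpha s}D(s)\,ds\le C.
\end{equation}

Thus $\|u\|_2$, $\|\sqrt f\,v\|_2$ and $\|\rho-\bar\rho\|_2$ are at most $Ce^{-\alpha t}$. Interpolation with the $H^1$ bound in \eqref{bounds} gives $\|\rho-\bar\rho\|_\infty\le Ce^{-\alpha t/2}$. If $\varphi$ is $1$-Lipschitz, then
\[
\iint\big(\varphi(x,v)-\varphi(x,0)\big)f\,dv\,dx\le\iint|v|f\,dv\,dx\le\bar n^{1/2}\|\sqrt f\,v\|_2,
\]
which bounds the ${\rm W}_1$ distance. Finally, \eqref{relax}, \eqref{char}, \eqref{coerc}, \eqref{exp} and the Cauchy-Schwarz inequality give
\[
|V(t)|\le Ce^{-\rho_-t}+C\int_0^te^{-\rho_-(t-s)}D(s)^{1/2}\,ds\le Ce^{-\alpha t}.
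\]
The theorem follows with $\lambda=\alpha/2$. \qed

\end{document}
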